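\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{\vert{#1}\rangle}
\newcommand{\En}{{\cal E}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\im}{\mathop{\rm Im}}

\begin{document}

\title{Deterministic entanglement of two hot trapped ions
with an uncalibrated trap and lasers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
One pulse sequence is proved to entangle two trapped ions with
arbitrarily small error $\epsilon$, at any given temperature, when the
trap frequency, Lamb-Dicke parameter and laser intensities are known
only to within a constant factor. Earlier schemes cancel such errors
to finite order or by numerical optimization. Here the bound holds with
both axial modes, every sideband and all orders in the Lamb-Dicke
parameter included. The duration is polynomial in $\ln(1/\epsilon)$
even at fixed laser power, where a duration of order $\ln(1/\epsilon)$
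is shown to be necessary.
\end{abstract}
\maketitle

A quantum computer must produce entanglement at a chosen time and with
very small error. Turchette {\it et al.}\ first entangled two ions
deterministically \cite{Turchette}. Their sideband pulse had an ideal
Bell-state fidelity of $0.98$ and a measured fidelity of about $0.70$.
They traced the loss to laser intensity noise, to the dependence of the
Rabi frequency on the center-of-mass motion (the Debye-Waller effect),
and to imperfect cooling of the stretch mode.

Gates based on spin-dependent forces \cite{MS} have since removed the
need for the motional ground state within the Lamb-Dicke regime. A
calibrated, laser-free gate has reached an estimated error of
$8.4(7)\times10^{-5}$ without ground-state cooling \cite{Hughes}. For
laser gates, the nonlinearity of the coupling and the uncertainty of
its strength remain sources of error.

Previous proposals attack these errors in several ways. Driving higher
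sidebands lowers the infidelity to $O(\eta^{10})$ in the Lamb-Dicke
parameter $\eta$, for one mode and with off-resonant terms dropped
\cite{Sameti}. A lower-order version covers several modes
\cite{Orozco}. Amplitude errors can be suppressed by spin-dependent
squeezing or other nonlinearities \cite{Shapira}. Momentum kicks work
at every $\eta$, but are exact only for instantaneous pulses
\cite{GZC}. Closest in scope to the present work, Stefanescu and
Mintert keep both modes and the full nonlinearity, and numerically
optimize pulses for the lowest Fock states and $1\%$ parameter errors
\cite{Stefanescu}. None of these works shows that all the errors can be
made arbitrarily small together, or bounds the cost of doing so.

This Letter establishes both. Fix any $\kappa>1$, and suppose that the
trap frequency, $\eta$ and the Rabi frequencies are known only to
within a factor $\kappa$. There are positive constants $C$, $L_0$ and
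$\theta_0$, depending only on $\kappa$, for which the following holds
in the model specified below. {\it For all integers $L\ge L_0$ and
$1\le N\le L$, and all $L^{-5}\le\theta\le\theta_0$, there is a pulse
sequence whose propagator $U$ satisfies}
\begin{equation}
\big\Vert\big(U-e^{i\pi Z_1Z_2/4}\otimes U_{\rm mot}\big)\psi\big\Vert
\le e^{-L}
\label{eq:main}
\end{equation}
{\it for all allowed parameter values and all normalized states $\psi$
with at most $N$ phonons. Its duration $T$, detuning scale $\Delta$ and
Rabi-frequency scale $\Omega$ obey}
\begin{equation}
T\le C\,\theta^{-4}N^2L^3,\quad
\Delta\le CN^2L^{5/2},\quad \Omega=\theta\Delta .
\label{eq:cost}
\end{equation}
Here $X_j,Y_j,Z_j$ are the Pauli operators of ion $j$. The unitary
$U_{\rm mot}$ depends on the parameters but is diagonal in the Fock
basis. The gate is maximally entangling and involves no measurement or
cooling.

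For fixed $N$, the choice $\theta=\theta_0$ gives $T=O(L^3)$. Holding
$\Omega$ at any fixed value instead gives $T=O(L^{13})$. If both modes
are thermal with mean occupation at most $\bar n$, the probability of
more than $L$ phonons is at most $2e^{-L/(2\bar n+2)}$. The infidelity
for every pure spin input is then at most $\epsilon$ when
\begin{equation}
N=L\ge\max\{L_0,\;2(\bar n+1)\ln(3/\epsilon)\}.
\label{eq:thermal}
\end{equation}
In this case $T=O(L^5)$, or $O(L^{23})$ at fixed $\Omega$. Neither
$\eta$ nor $\eta^2\bar n$ has to be small.

The model has the two beam geometries of Ref.~\cite{Turchette}, with
each ion addressed separately. Set $\hbar=1$ and measure frequencies in
units of the nominal trap frequency. The axial modes have frequencies
$\omega_1=\omega$ and $\omega_2=\sqrt3\,\omega$, and
$H_0=\sum_m\omega_ma_m^\dagger a_m$. The optical phases due to the
displacements of the ions are
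\begin{equation}
q_{1,2}=\eta_1(a_1+a_1^\dagger)\pm\eta_2(a_2+a_2^\dagger),
\end{equation}
with $\eta_1^2=\eta^2/2$ and $\eta_2^2=\eta^2/(2\sqrt3)$. In the frame
rotating with the drives, the motion-sensitive beams give
\begin{equation}
H=H_0+\frac12\sum_{j=1}^2\Big[\Delta_jZ_j
+\Omega_j\big(\sigma_j^+e^{i(q_j+\phi_j)}+{\rm h.c.}\big)\Big].
\label{eq:H}
\end{equation}
No term of Eq.~(\ref{eq:H}) will be neglected. The two ions share one
envelope $f(t)$ but have different detunings:
\begin{equation}
\Omega_j=\lambda_j\Omega f(t),\qquad
\Delta_j=j\Delta+s_j\Omega f(t).
\end{equation}
The unknown constants satisfy
$\omega,\eta,\lambda_1,\lambda_2\in[1/\kappa,\kappa]$. The unknown
light shifts satisfy $|s_j|\le\kappa$, and the phases $\phi_j$ are
arbitrary.

The co-propagating beams drive a resonant carrier that does not couple
to the motion. Its Rabi frequency on each ion is another unknown
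constant in $[1/\kappa,\kappa]$. The qubit frequency is taken as known,
so $Z$ rotations are exact shifts of the drive phase. Below, $c$, $C$
and the constants in $O(\cdot)$ are positive and depend only on
$\kappa$, and $x\asymp y$ means $cy\le x\le Cy$. The threshold $L_0$ is
chosen after all other constants.

The scheme is an adiabatic pushing gate with a spin echo \cite{Push}.
Nonlinearity of the force is known to spoil such gates \cite{Poulsen}.
Here the push comes from the photon momentum carried by a dressed
state, which changes with the light intensity. This is the force of a
time-dependent geometric vector potential, familiar for neutral atoms
\cite{Gauge}. It is uniform in space and so has no Debye-Waller factor.
(A related force near a motional resonance was proposed in the
Lamb-Dicke regime \cite{Kim}.) The proof has three steps. A slow train
of pulses leaves the spins and {\it both} phonon numbers unchanged, up
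to an exponentially small error. It produces an entangling phase that
is unknown but lies in a known interval. A composite sequence, of the
kind introduced for Ising gates by Jones \cite{Jones}, then maps that
whole interval to the correct phase.

The first step rests on the irrationality of $\sqrt3$. Let $\En_n$ be
the energy of the Fock state $n=(n_1,n_2)$, with $n_1+n_2\le N$. Then
\begin{equation}
|\En_{n'}-\En_n|\ge\gamma\equiv\frac1{6\kappa N}
\quad\mbox{for all }n'\ne n .
\label{eq:gap}
\end{equation}
Indeed, write $n'-n=(k,l)$. If $|\En_{n'}-\En_n|<\omega$, then
$\En_{n'}\le3N\omega$, so $|k|$ and $\sqrt3|l|$ are at most $3N$.
Equation~(\ref{eq:gap}) follows from
$|k+\sqrt3l|\,|k-\sqrt3l|=|k^2-3l^2|\ge1$.

The train consists of $J$ Gaussian pulses,
\begin{gather}
f(t)=\sum_{k=1}^{J}e^{-(t/\tau-4k)^2},\nonumber\\
\tau=20L/\gamma,\quad \Delta=C_1\sqrt L\,\tau^2,\quad
J=\lceil c_2\tau/\theta^4\rceil ,
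\label{eq:train}
\end{gather}
where $C_1$ and $c_2$ will be fixed later. It is applied during
$I=[t_-,t_+]$, with $t_-=(4-2\sqrt L)\tau$ and
$t_+=(4J+2\sqrt L)\tau$. For large $L$ one has $J\ge\sqrt L$ and
$|I|\le8J\tau$. Both $|I|$ and $\Delta$ are bounded by fixed powers of
$L$.

The quantity $|f|+\tau|\dot f|$ is at most $C$ on the strip
$|\im t|\le\tau$, and at most $e^{-3L}$ within distance $\tau$ of
$t_\pm$. Wherever $t/\tau-4k\in[\frac12,1]$ with $1\le k\le J$, one has
$f\ge e^{-1}$ and $\tau|\dot f|\ge\frac12$. Therefore
\begin{equation}
\int_If^2\dot f^2\,dt\asymp J/\tau .
\label{eq:ff}
\end{equation}
Define the mixing angles by $\tan\vartheta_j=\Omega_j/\Delta_j$ and the
dressed splittings by $E_j=\Delta_j/\cos\vartheta_j$. For small
$\theta_0$ these are analytic on the strip, where
\begin{equation}
|\vartheta_j|+\tau|\dot\vartheta_j|\le C\theta,\qquad
|E_j-j\Delta|\le\Delta/4 .
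\label{eq:angles}
\end{equation}
Within distance $\tau$ of $t_\pm$, the first bound gains a factor
$e^{-3L}$.

Now fix an initial state $\xi=\ket{z,n}$, where $z_j=\pm1$ is the
eigenvalue of $Z_j$. The Doppler operators $u_j=i[H_0,q_j]$ are linear
in the ladder operators. They obey $[q_j,u_l]=2i\rho\,\delta_{jl}$,
where $\rho=\eta^2\omega$. Hence
\begin{align}
e^{-i\beta q_j}H_0e^{i\beta q_j}&=H_0+\beta u_j+\rho\beta^2,\nonumber\\
e^{-i\beta q_j}u_le^{i\beta q_j}&=u_l+2\rho\beta\,\delta_{jl}.
\label{eq:boost}
\end{align}
Put $\beta_j=-\frac12z_j\cos\vartheta_j$ and change frame with
\begin{equation}
S(t)=\prod_je^{i(q_j+\phi_j)Z_j/2}\,e^{-i\vartheta_jY_j/2}\,
e^{i\beta_jq_j}.
\end{equation}
The first factor is the known transformation \cite{Moya} that takes $H$
to $H_0+\frac12\sum_j[(\Delta_j+u_j)Z_j+\Omega_jX_j+\rho/2]$. The
second dresses the spins, and the third removes the momentum of the
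occupied dressed state. With $\tilde u_j=u_j+2\rho\beta_j$,
Eq.~(\ref{eq:boost}) gives exactly
\begin{equation}
S^\dagger HS-iS^\dagger\dot S=H_0+\sum_j(D_j+F_j+B_j+g_j),
\label{eq:frame}
\end{equation}
where
\begin{align*}
D_j&=\tfrac12(E_j+\tilde u_j\cos\vartheta_j)(Z_j-z_j),\\
F_j&=\dot\beta_jq_j,\\
B_j&=-\tfrac12(\tilde u_jX_j\sin\vartheta_j+\dot\vartheta_jY_j),\\
g_j&=\tfrac12E_jz_j+\tfrac14\rho\sin^2\vartheta_j .
\end{align*}
The term $F_j$ is the uniform force, and $B_j$ flips spin $j$. Each
term with index $j$ depends on $z$ only through $z_j$, changes the
phonon number by at most one, and is independent of the $\phi_l$. At
the ends of the train,
\begin{equation}
S(t_\pm)\xi=e^{i(z_1\phi_1+z_2\phi_2)/2}\,\xi+O(e^{-3L}).
\label{eq:ends}
\end{equation}

To separate the effects of $F_j$ and $B_j$, attach complex multipliers
to them:
\begin{equation}
\tilde H=H_0+D_1+D_2+V,\quad V=\sum_j(w_jF_j+y_jB_j).
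\end{equation}
I will construct a level shift $\mu_z(w,y)$, which depends on $t\in I$
and is a polynomial in $w_1,w_2,y_1^2,y_2^2$. It has three properties.

(a) $|\mu_z|\le\gamma$ whenever $|w_j|\le R_w$ and $|y_j|^2\le R_y$,
where
\begin{equation}
R_w=c\,\sqrt L/\theta^2,\qquad R_y=c\,\Delta/(\theta^2NL),
\label{eq:radii}
\end{equation}
and $c$ is independent of $C_1$ and $c_2$. For large $L$,
$R_y\ge R_w\ge2$.

(b) If $w_j=y_j=0$, then $\mu_z$ does not depend on $z_j$.

(c) If $w_1=w_2=1$ and $y_1=y_2\in\{0,1\}$, evolution under $\tilde H$
during $I$ takes $\xi$ to
\begin{equation}
\exp\Big[-i\int_I(\En_n+\re\mu_z)\,dt\Big]\xi+O(e^{-2L}).
\label{eq:follow}
\end{equation}

The construction is an adiabatic iteration in the manner of Berry and
Nenciu \cite{Adiabatic}, in a norm suited to the two gaps $\gamma$ and
$\Delta$. Temporarily truncate all operators to total phonon number
$\hat N\le4L$. Let $W=\exp[\max(\hat N-L,0)]$, and call
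$\Vert WAW^{-1}\Vert$ the weighted norm of an operator $A$. A ladder
operator has weighted norm at most $2e\sqrt L$. By
Eq.~(\ref{eq:angles}), the weighted norms of $F_j$ and $B_j$ on the
strip are $O(\theta^2\sqrt L/\tau)$ and $O(\theta\sqrt L)$.

The operator $K=H_0-\En_n+D_1+D_2$ is block diagonal in the spins. On
block $z$ it equals $H_0-\En_n$, with kernel spanned by $\xi$ and gap
at least $\gamma$. On each other block it contains one of the scalars
$-z_1E_1$, $-z_2E_2$, $-z_1E_1-z_2E_2$. All three have modulus at least
$\Delta/2$, which is the reason for using different detunings. The rest
of $K$ on these blocks has weighted norm at most $CL\le\Delta/4$, so
the inverse there has weighted norm at most $4/\Delta$. Let $G(t)$ be
the inverse of $K$ on $\xi^\perp$, extended by $G\xi=0$. It is analytic
on the strip.

Let $\Lambda$ equal $1$ on block $z$ and $\sqrt{\Delta/\gamma}$ on the
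other blocks, and set $\Vert\psi\Vert_*=\Vert\Lambda W\psi\Vert$. Then
$\Vert\xi\Vert_*=1$ and
$\Vert\psi\Vert\le\Vert W\psi\Vert\le\Vert\psi\Vert_*$. The weighted
norm of $\Lambda G\Lambda$ is at most $4/\gamma$. Because $B_j$ always
changes the block, that of $\Lambda^{-1}V\Lambda^{-1}$ is at most
\begin{equation*}
C\sum_j\Big(|w_j|\,\theta^2\sqrt L/\tau
+|y_j|\,\theta\sqrt{L\gamma/\Delta}\Big).
\end{equation*}
This is at most $\gamma/64$ on the domain in (a) if $c$ in
Eq.~(\ref{eq:radii}) is small. Consequently
\begin{gather}
\Vert G\psi\Vert_*\le\Vert\psi\Vert_*/\gamma,\qquad
\Vert GV\psi\Vert_*\le\Vert\psi\Vert_*/16,\nonumber\\
|\langle\xi|V\psi\rangle|\le\gamma\Vert\psi\Vert_*/16 .
\label{eq:norms}
\end{gather}

Starting from $\chi_0=0$, define
\begin{align}
\mu^{(k)}&=\langle\xi|V(\xi+\chi_k)\rangle,\nonumber\\
\chi_{k+1}&=G\big[i\dot\chi_k+\mu^{(k)}\chi_k-V(\xi+\chi_k)\big].
\label{eq:iter}
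\end{align}
Take $r=5L$ and $\mu_z=\mu^{(r)}$. For a given $t\in I$ and
$1\le k\le r+1$, let $d_k$ be the maximum of
$\Vert\chi_k-\chi_{k-1}\Vert_*$ on the disk of radius
$\tau[1-(k-1)/r]$ about $t$. Then $d_1\le1/16$. By Cauchy's inequality,
a time derivative costs a factor $r/\tau=\gamma/4$ on the next disk. As
long as $\chi_k$ and $\chi_{k-1}$ have norm $\Vert\cdot\Vert_*\le1$,
Eq.~(\ref{eq:norms}) bounds the three terms of Eq.~(\ref{eq:iter}) and
gives
\begin{equation}
d_{k+1}\le\Big(\frac14+\frac3{16}+\frac1{16}\Big)d_k=\frac{d_k}2 .
\end{equation}
By induction, $\Vert\chi_k\Vert_*\le2d_1\le1/8$ on the $k$th disk. This
proves the bound in (a).

The iterates are polynomials in $w_j$ and $y_j$. Conjugation by
$z_jZ_j$ reverses the sign of $B_j$ and fixes $\xi$ and every other
term, so $\mu_z$ is even in $y_j$. If $w_j=y_j=0$, all iterates lie in
the subspace $Z_j=z_j$. There $D_j=0$, and $z_j$ does not enter the
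recursion. This proves (b).

For (c), let $v=\xi+\chi_r$. Applying $K$ to Eq.~(\ref{eq:iter}) gives
\begin{equation}
i\dot v=(K+V-\mu_z)v+K(\chi_{r+1}-\chi_r).
\end{equation}
The last term is $O(\Delta2^{-5L})$. The component of $v$ with
$\hat N=4L$ has norm at most $e^{-3L}$, because of the weight $W$.
Removing the truncation therefore adds only $O(\sqrt Le^{-3L})$. On the
full Hilbert space,
\begin{equation}
i\dot v=(\tilde H-\En_n-\mu_z)v+O(\Delta e^{-3L}).
\label{eq:resid}
\end{equation}
For real times and multipliers, $\tilde H$ is Hermitian. Since
$\Vert v\Vert\ge1$, it follows that
$d\ln\Vert v\Vert/dt=-\im\mu_z+O(\Delta e^{-3L})$. Thus
$v/\Vert v\Vert$ obeys Eq.~(\ref{eq:resid}) with $\mu_z$ replaced by
$\re\mu_z$. At $t_\pm$ one has $d_1=O(e^{-3L})$, and so
$v=\xi+O(e^{-3L})$. Integrating the residual against the unitary
propagator gives a total error $O(\Delta|I|e^{-3L})=O(e^{-2L})$. This
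proves (c).

The second step is to locate the entangling phase. Consider first $w=1$
and $y=0$. The spins then stay in $z$, and the modes are oscillators
driven by $\sum_mh_m(t)(a_m+a_m^\dagger)$, with
$h_{1,2}=\eta_{1,2}(\dot\beta_1\pm\dot\beta_2)$. In the interaction
picture, the exact propagator is $e^{i\Psi_z}$ times displacements of
size $|A_m(t_+)|$, where
\begin{align}
A_m(t)&=\int_{t_-}^th_m(t')e^{i\omega_m(t-t')}dt',\nonumber\\
\Psi_z&=\sum_m\int_Ih_m\im A_m\,dt .
\end{align}
On $|\im t|\le\tau/2$ one has $h_m=O(\theta^2/\tau)$ and
$\dot h_m=O(\theta^2/\tau^2)$. Deform the path in $A_m$ to pass through
$t_--i\tau/2$ and $t-i\tau/2$. The first leg is exponentially small in
$L$ because $h_m$ is, and the second because it carries the factor
$e^{-\omega_m\tau/2}\le e^{-60L}$. The third leg equals
$i\int_0^{\tau/2}h_m(t-i\sigma)e^{-\omega_m\sigma}d\sigma$. Hence
\begin{equation}
A_m(t)=ih_m(t)/\omega_m+O(\theta^2/\tau^2).
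\label{eq:A}
\end{equation}

The diagonal Fock elements of a displacement are real. The element for
$\ket n$ is positive here, since $\sqrt N|A_m(t_+)|\to0$ as $L$ grows.
Comparison with Eq.~(\ref{eq:follow}) then shows that
$\exp[-i\int_I\re\mu_z(1,0)\,dt]=e^{i\Psi_z}+O(e^{-2L})$. Now combine
this with Eqs.~(\ref{eq:frame}) and (\ref{eq:ends}), and with (c) at
$y=1$. The true propagator $M$ of the train obeys
\begin{equation}
M\ket{z,n}=e^{i\Phi_z}\ket{z,n}+O(e^{-2L}),
\label{eq:M}
\end{equation}
where, with $\delta\mu_z=\mu_z(1,1)-\mu_z(1,0)$,
\begin{equation}
\Phi_z=\Psi_z-\int_I\big(\En_n+g_1+g_2+\re\delta\mu_z\big)dt .
\end{equation}

Only the component $\Phi^{zz}=\frac14\sum_zz_1z_2\Phi_z$ entangles the
ions. The terms $\En_n$, $g_1$ and $g_2$ do not contribute to it. By
Eq.~(\ref{eq:A}),
$\Psi_z=\sum_m\int_Ih_m^2\,dt/\omega_m+O(\theta^4J/\tau^2)$. Using
$\eta_1^2/\omega_1-\eta_2^2/\omega_2=\eta^2/3\omega$, its entangling
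component is
\begin{equation}
\Psi^{zz}=\frac{\eta^2}{6\omega}\int_I
\frac{d\cos\vartheta_1}{dt}\,\frac{d\cos\vartheta_2}{dt}\,dt
+O\Big(\frac{\theta^4J}{\tau^2}\Big).
\label{eq:zz}
\end{equation}
The leading term is independent of the phonon numbers at every $\eta$.
For real $t$, $\sin\vartheta_j\asymp\theta f$ and
$d\vartheta_j/df\asymp\theta$. Equation~(\ref{eq:ff}) therefore gives
$\Psi^{zz}\asymp\theta^4J/\tau$.

It remains to bound the contribution of $\delta\mu_z$. This is the sum
of the coefficients of those monomials of $\mu_z$ that contain $y_1^2$
or $y_2^2$. By (b), a monomial in the variables of only one ion has no
entangling component. The other monomials have degree $k$ in the $w_j$
and degree $l$ in the $y_j^2$, with $l\ge1$ and $k+l\ge2$. By (a) and
Cauchy's inequality, each has a coefficient of modulus at most
$\gamma R_w^{-k}R_y^{-l}$. Their total contribution to $\Phi^{zz}$ is
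at most
\begin{equation}
\frac{C\gamma|I|}{R_wR_y}\le
C\,\frac{\theta^4\sqrt L\,J\tau}{\Delta}
=\frac{C}{C_1}\,\frac{\theta^4J}{\tau}.
\end{equation}
Choose $C_1$ large enough that this is at most $\Psi^{zz}/2$. Then
$\Phi^{zz}\asymp\theta^4J/\tau$, with constants independent of $c_2$.
For large $L$, $\theta^4J/\tau$ lies between $c_2$ and $2c_2$. A small
enough $c_2$ thus ensures
\begin{equation}
\alpha_0\le2\Phi^{zz}\le\pi/4
\label{eq:interval}
\end{equation}
for all allowed parameters and all $n_1+n_2\le N$. The constant
$\alpha_0>0$ depends only on $\kappa$.

The third step uses quantum signal processing \cite{Low}, in the form
of Theorems 3 and 5 of Ref.~\cite{Gilyen}. Let $k$ be even. Let $P$ and
$Q$ be real polynomials, $P$ even of degree at most $k$ and $Q$ odd of
degree at most $k-1$, with $P^2+(1-x^2)Q^2\le1$ on $[-1,1]$. Then there
are angles $\varphi_l$ such that, for all $\alpha\in[0,\pi]$,
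\begin{multline}
e^{i\varphi_0Z}\prod_{l=1}^k\big(e^{i\alpha X}e^{i\varphi_lZ}\big)\\
=P(\cos\alpha)+iQ(\cos\alpha)\sin\alpha\,X+ibY+ib'Z ,
\label{eq:qsp}
\end{multline}
where $b$ and $b'$ are real functions of $\alpha$. To apply this, take
\begin{equation}
p(\alpha)=\frac{\int_{-\pi/2}^{\pi/2}\cos^kx\;
e^{i(\pi/4)\,{\rm sgn}\sin2(\alpha-x)}\,dx}
{\int_{-\pi/2}^{\pi/2}\cos^kx\,dx}.
\end{equation}
This is a trigonometric polynomial of degree at most $k/2$ in
$2\alpha$, with $|p|\le1$ and $p(-\alpha)=p(\alpha)^*$. So
$p=P(\cos\alpha)+iQ(\cos\alpha)\sin\alpha$ for an admissible pair
$P,Q$. For $\alpha\in[\alpha_0,\pi/4]$, the sign in the exponent is
positive whenever $|x|<\alpha_0$. Hence
$|p-e^{i\pi/4}|\le C\sqrt k\cos^k\alpha_0$. Unitarity gives
$b^2+b'^2=1-|p|^2$. With $k=O(L)$, the product in Eq.~(\ref{eq:qsp})
therefore equals $e^{i\pi X/4}+O(e^{-2L})$ on the whole interval.

This sequence is used twice. First apply it to carrier pulses, whose
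length is chosen so that $\alpha\in[\pi/4\kappa^2,\pi/4]$. Two of the
resulting $\pi/2$ rotations and three $Z$ rotations give any single-ion
rotation, with error $O(e^{-2L})$ and in time $O(L)$. Meanwhile the
motion evolves freely, which affects only $U_{\rm mot}$.

Next form the echo $X_1X_2MX_1X_2M$. By Eq.~(\ref{eq:M}), it multiplies
$\ket{z,n}$ by $e^{i(\Phi_z+\Phi_{-z})}$, up to $O(e^{-2L})$. For each
$n$ it is thus a spin-independent phase times $e^{i\alpha Z_1Z_2}$,
where $\alpha=2\Phi^{zz}$ lies in the interval (\ref{eq:interval}). The
operators $Z_1Z_2$ and $X_2$ anticommute and square to one, so they can
replace $X$ and $Z$ in Eq.~(\ref{eq:qsp}). A sequence of $O(L)$ echoes
and rotations then gives $e^{i\pi Z_1Z_2/4}$, up to an $n$-dependent
phase, with error $O(Le^{-2L})$ on each $\ket{z,n}$.

There are $O(L^2)$ such basis states, so the error on any normalized
superposition is $O(L^2e^{-2L})\le e^{-L}$. The duration is
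$O(LJ\tau+L^2)=O(\theta^{-4}N^2L^3)$, and Eq.~(\ref{eq:train}) gives
$\Delta\asymp N^2L^{5/2}$. This completes the proof of
Eqs.~(\ref{eq:main}) and (\ref{eq:cost}).

The cost must grow at least logarithmically with $1/\epsilon$. Consider
any sequence built from Eq.~(\ref{eq:H}), with arbitrary amplitudes,
phases and detunings, and from motion-independent single-ion rotations.
Set $s_j=0$ and $\lambda_1=\lambda_2=\lambda$. Let
${\cal A}=\sum_j\int|\Omega_j|\,dt$ be the pulse area at $\lambda=1$.
Suppose that the sequence takes
$\varrho=\ket{\downarrow\downarrow}\langle\downarrow\downarrow\vert
\otimes\varrho_{\rm mot}$ to a Bell state, with projector $\Pi$, with
infidelity at most $\epsilon$ for all $\lambda\in[1/\kappa,\kappa]$.

By the Dyson series, the infidelity
${\rm Tr}[(1-\Pi)U(\lambda)\varrho\,U(\lambda^*)^\dagger]$ is an entire
function of $\lambda$, bounded by $e^{|\lambda|{\cal A}}$. At
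$\lambda=0$ the spins remain in a product state, so it is at least
$1/2$. Apply the two-constants theorem to the disk $|\lambda|<2\kappa$
slit along $[1/\kappa,\kappa]$. If $\nu\in(0,1)$ is the harmonic
measure of the slit seen from the origin, then
$1/2\le\epsilon^\nu e^{2\kappa{\cal A}(1-\nu)}$. Therefore
\begin{equation}
{\cal A}\ge c\ln(1/\epsilon)-C .
\end{equation}
At fixed laser power, the shortest duration thus lies between the first
power and a fixed higher power of $\ln(1/\epsilon)$. The optimal
exponent remains open.

These results concern scaling within Eq.~(\ref{eq:H}), and no
experiment or simulation is reported. The constants are large and have
not been optimized. As they stand, they call for detunings beyond the
two-level description of a real ion, so the sequence is not a recipe
for surpassing the measured fidelity of Ref.~\cite{Hughes}. The unknown
parameters may change from shot to shot, but apart from the $\phi_j$
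they must be constant during one gate. Heating, photon scattering,
micromotion and anharmonicity of the Coulomb interaction lie outside
the model.

In conclusion, intensity errors, Debye-Waller factors, thermal
occupation of either mode, off-resonant sidebands, light shifts and an
uncertain trap frequency set no floor on the error of a two-ion laser
gate, even when all are present together. One sequence suppresses them
below any $\epsilon$, in a time polynomial in $\bar n$ and
$\ln(1/\epsilon)$, at any fixed laser power.

\end{document}
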